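\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\rh}{\hat{\bm r}}
\newcommand{\ph}{\hat{\bm\phi}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\hd}{\partial_+^{1/2}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Analytical tail term for rapidly gyrating charges in Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the electromagnetic tail force on a charge that moves at any fixed speed below that of light inside a region of small size $\epsilon$ outside a Schwarzschild black hole. This includes gyration in a magnetic field with interaction parameter $|\cB|\gg1$, the usual astrophysical regime for electrons. The result is an explicit sum over the cones of light rays that circle the hole and return to the charge. Each cone contributes a half-order derivative of the delayed Li\'enard--Wiechert amplitude. The formula involves no weak-field or slow-motion expansion and is exactly orthogonal to the four-velocity. It is of order $\epsilon^{-3/2}$, with a remainder $O(\epsilon^{-1/2})$ on any fixed time interval. Before the first ray returns, the tail field equals the Smith--Will field up to $O(\epsilon)$.
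It follows that no time-local approximation has a bounded error, and that the Smith--Will--Gal'tsov force can pass the orthogonality test exactly while its error is arbitrarily large. In a magnetized background the tail force grows as $|\cB|^{3/2}$, faster than the field-gradient term of the Landau--Lifshitz equation. We obtain the resulting oscillatory correction to the cyclotron power.
\end{abstract}

\section{Introduction}

A charge moving near a black hole is acted on by its own field in two ways. One is the local radiation reaction, familiar from flat spacetime. The other is the \emph{tail term}, an integral of the retarded Green function over the past worldline, found by DeWitt and Brehme \cite{DB} and Hobbs \cite{Hobbs} (see \cite{PPV} for a review).

Analytical results for the tail term cover a few limits. Smith and Will \cite{SW} solved the static problem exactly, and Gal'tsov \cite{Galtsov} obtained the dissipative force on slow circular orbits. In weak gravitational fields the force is known for slow motion \cite{DD,PP} and for nearly straight motion at any speed \cite{GL}. In the strong field it has been computed numerically for geodesics \cite{Haas,TD}. Santos, Cardoso and Nat\'ario \cite{SCN} computed the fluxes from magnetized circular orbits that encircle the hole, for cyclotron frequencies up to about $10/M$.

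Juraev et al.\ \cite{J1} recently tested the Smith--Will and Gal'tsov expressions against the condition $u_\mu\cF^\mu_{\rm tail}=0$. They found very small violations and concluded that the sum of the two expressions is reliable. Like the earlier studies \cite{Tursunov,J2}, they estimate the tail force to be independent of the external magnetic field. For electrons, however, the magnetic parameter $\cB$ reaches $10^3$--$10^7$ in their examples, and the particle gyrates on a circle much smaller than the black hole. To our knowledge the tail term has not been calculated in this regime.

In this work we calculate it, with an error estimate, for any motion confined to a small region. The dominant contribution comes from radiation that goes around the hole and is refocused on the charge. The formula gives the actual error of the existing approximations, which the orthogonality test cannot measure.

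Several ingredients are known. The returning (``boomerang'') rays are described in \cite{Stuckey}. Caustic echoes of the Green function were studied in \cite{ZG,HD,AC}, and their role in the scalar self-force on geodesics in \cite{Wardell}. The closest result is that of Casals and Nolan \cite{CN}, who found the singularities of the scalar Green function on the caustics and, separately, away from them. Here we need the Maxwell kernel uniformly across a caustic, because the charge moves through a distance comparable to the wavelength it emits. We obtain it by the WKB and stationary-phase method of glory scattering \cite{FW,Matzner}. The oscillation of the emitted power that results is analogous to closed-orbit oscillations in atomic spectra \cite{Delos}.

In Sec.~2 we state and derive the formula. In Sec.~3 we use it to determine the precision of the existing approximations and to treat the magnetized black hole. Section~4 contains the conclusions.

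We use the signature $(-,+,+,+)$ and units $G=M=c=4\pi\epsilon_0=1$.

\section{Tail force on a confined charge}

\subsection{General equations of motion}

A particle of mass $m$ and charge $q$ obeys $Du^\mu/d\tau=\cF^\mu_{\rm L}+\cF^\mu_{\rm RR}+\cF^\mu_{\rm tail}$. The first two terms are the Lorentz force and the local radiation reaction, whose strength is $k=2q^2/3m$. The third is
\begin{equation}
\cF^\mu_{\rm tail}=\frac qm F_{\rm tail}^{\mu\nu}u_\nu,\qquad
F^{\rm tail}_{\mu\nu}=2q\int_{-\infty}^{\tau-0}\nabla_{[\mu}G_{\nu]\lambda'}\,u^{\lambda'}d\tau',
\label{tail}
\end{equation}
where $G$ is the retarded Green function.

We write the metric as
\begin{equation}
ds^2=f\left(-dt^2+dx^2+R^2d\Sigma^2\right),\qquad f=1-\frac2r,\quad dx=\frac{dr}f,\quad R=\frac r{\sqrt f},
\end{equation}
with $d\Sigma^2$ the metric of the unit sphere. Maxwell's equations are conformally invariant, so they take their usual three-dimensional form in the optical metric $dx^2+R^2d\Sigma^2$. Let $\bm E$ and $\bm B$ be the components of $F^{\rm tail}_{\mu\nu}$ in an orthonormal frame of this metric. A static observer measures $\bm E/f$ and $\bm B/f$. The tail force changes the Killing energy at the rate $q\bm E\cdot\bm v$, where $\bm v$ is the velocity relative to that observer.

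\subsection{Analytic approximations and the orthogonality condition}

The approximation tested in \cite{J1} is
\begin{equation}
\cF^r=\frac{3k\sqrt f}{2r^3},\qquad
\cF_\phi=-\frac{k\Omega_\phi}{r^4}\left(r^6\Omega_\phi^2+4\right),\qquad
\cF_t=-\Omega_\phi\cF_\phi,
\label{SWG}
\end{equation}
with $\Omega_\phi=u^\phi/u^t$. The last relation, noted in \cite{J2}, gives $u^t\cF_t+u^\phi\cF_\phi=0$. Hence, on every worldline,
\begin{equation}
u_\mu\cF^\mu=\frac{3k\,u^r}{2r^3\sqrt f}.
\label{defect}
\end{equation}
The diagnostic therefore measures the radial velocity. On the other hand, any force obtained by contracting an antisymmetric tensor with $u_\nu$ satisfies the condition exactly. We shall accordingly approximate the field $F^{\rm tail}_{\mu\nu}$ and estimate its error directly.

\subsection{Returning light rays}

Fix a point at radius $r_0>2$, $r_0\neq3$, and mark values at this point by the subscript $0$. Put $\sigma=\operatorname{sgn}(r_0-3)$ and $b_c=3\sqrt3$. A null geodesic with non-constant $r$ has at most one turning point. It leaves the radius $r_0$ and comes back to it precisely when it starts towards the photon sphere with impact parameter $b\in(b_c,R_0)$. Let $x_t$ be its turning point, $R(x_t)=b$, and define
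\begin{equation}
I(b)=2\left|\int_{x_t}^{x_0}\sqrt{1-b^2/R^2}\,dx\right|,\qquad \Phi(b)=-I'(b).
\end{equation}
The ray sweeps the angle $\Phi$ in the coordinate time $I+b\Phi$.

With $U=1/r$ and the substitution $U=U_t\varsigma$,
\begin{equation}
\Phi=2\left|\int_{U_0/U_t}^1\frac{d\varsigma}{\sqrt{1-\varsigma^2-2U_t(1-\varsigma^3)}}\right| .
\end{equation}
As $b$ decreases from $R_0$ to $b_c$, $U_t$ moves monotonically from $U_0$ to $1/3$. For either sign of $\sigma$ this enlarges both the interval and the integrand, and the integral diverges in the limit. Thus $\Phi'(b)<0$ and $\Phi$ takes every positive value once. For each $n\ge1$ there is exactly one $b_n$ with $\Phi(b_n)=2\pi n$, and these are all the rays that return to the starting point. We define
\begin{equation}
T_n=I(b_n)+2\pi nb_n,\qquad \sin\alpha_n=\frac{b_n}{R_0},\qquad
C_n=\frac{\tan\alpha_n}{R_0}\sqrt{\frac{2\pi}{|\Phi'(b_n)|}},
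\label{TC}
\end{equation}
with $0<\alpha_n<\pi/2$. The return times $T_n$ increase with $n$ and exceed $2\pi nb_c$.

The rays of order $n$ form a cone around the radial direction $\rh$. Let $\bm e=\ph\cos\psi+\hat{\bm\theta}\sin\psi$ and $\bm e_\perp=\rh\times\bm e$. The ray labelled by $\psi$ leaves in the direction $\bm\nu^-_n$ and returns in the direction $\bm\nu^+_n$, where
\begin{equation}
\bm\nu^\pm_n=\pm\sigma\cos\alpha_n\,\rh+\sin\alpha_n\,\bm e .
\end{equation}
Its polarization is transported by the dyad
\begin{equation}
\mathsf D_n=\bm e_\perp\otimes\bm e_\perp+(\bm\nu^+_n\times\bm e_\perp)\otimes(\bm\nu^-_n\times\bm e_\perp),\qquad
\bm\nu^\pm_n\times\bm e_\perp=\sin\alpha_n\,\rh\mp\sigma\cos\alpha_n\,\bm e .
\label{D}
\end{equation}
Angle brackets will denote the average over $\psi\in[0,2\pi]$.

\subsection{The echo formula}

Near the chosen point we use the coordinates $\bm y=(x-x_0)\rh+R_0\bm\vartheta$, where $\bm\vartheta$ are normal coordinates on the unit sphere. The optical metric is then $\delta_{ij}+O(|\bm y|)$. We consider smooth worldlines $\bm y=\bm z(t)$, with $\bm z=0$ for $t\le0$, such that up to a fixed time $t_*$
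\begin{equation}
|\bm z|\le A_0\epsilon,\qquad |\dot{\bm z}|\le v_*<1,\qquad
\left|d^j\bm z/dt^j\right|\le A_j\epsilon^{1-j}\quad(j\ge2).
\label{class}
\end{equation}
The constants $A_j$ and $v_*$ do not depend on $\epsilon$. The force that produces the motion is arbitrary.

For each ray, introduce the retarded time $u=t'-\bm\nu_n^-\cdot\bm z(t')$ and write $\bm Z_n(u)=\bm z(t')$. The part of $-q\bm Z_n''$ transverse to $\bm\nu=\bm\nu_n^-$ is the Li\'enard--Wiechert amplitude $q\,\bm\nu\times[(\bm\nu-\dot{\bm z})\times\ddot{\bm z}]/(1-\bm\nu\cdot\dot{\bm z})^3$. We also need the half-order derivative
\begin{equation}
\hd h(u)=-\frac1{\sqrt\pi}\int_0^\infty\eta(s)\,h'(u+s)\,\frac{ds}{\sqrt s},
\label{half}
\end{equation}
where $\eta$ is smooth, equals $1$ near $s=0$ and vanishes for $s\ge1$. It multiplies $e^{-i\omega u}$ by $(i\omega)^{1/2}$, on the principal branch, up to terms that decay faster than any power of $\omega$.

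\medskip\noindent
\textbf{Theorem.} \emph{For the worldlines \eqref{class}, uniformly in $0\le t\le t_*$ as $\epsilon\to0$,}
\begin{equation}
\bm E=\frac{qf_0}{r_0^3}\,\rh+\sum_{n\ge1}\langle\bm E_n\rangle+O(\epsilon^{-1/2}),\qquad
\bm B=\sum_{n\ge1}\langle\bm\nu_n^+\times\bm E_n\rangle+O(\epsilon^{-1/2}),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\boxed{\;\bm E_n=(-1)^{n+1}q\,C_n\,\mathsf D_n\,\big(\hd\bm Z_n''\big)\big(t-T_n-\bm\nu_n^+\cdot\bm z(t)\big).\;}
\label{echo}
\end{equation}
\emph{The sums are finite and are $O(\epsilon^{-3/2})$. For any fixed $\delta>0$ and $t\le T_1-\delta$, the sums may be omitted and the remainders are $O(\epsilon)$.}
\medskip

The first term in \eqref{main} is the Smith--Will field. Since $T_n>32$, Eq.~\eqref{echo} samples the motion only at times earlier than $t$. Changing $\eta$ changes $\bm E_n$ by $O(\epsilon)$, as three integrations by parts show. The force built from \eqref{main} is exactly orthogonal to $u^\mu$.

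\subsection{Derivation}

We use three standard facts about the Green function.
\begin{enumerate}
\item In a normal neighbourhood, $G$ coincides inside the light cone with a smooth Hadamard bitensor \cite{PPV}.
\item For distinct points, the wavefront set of $G$ contains only pairs of null covectors tangent to a null geodesic that joins the points \cite{DH}.
\item For a permanently static charge the tail force is radial and has magnitude $q^2/r_0^3$ \cite{SW}. (The local self-force vanishes for this worldline, and the magnetic tail field vanishes by symmetry.)
\end{enumerate}

\subsubsection{Smooth part of the tail integral}

Let $s=t-t'$ and let $\bm y,\bm y'$ lie in a small fixed neighbourhood of the origin. For small $s$ we replace $G$ by the smooth Hadamard bitensor, which does not change \eqref{tail}. By fact 2 and compactness, the resulting kernel is smooth for $0\le s\le t_*$ except close to the times $s=T_n$. We enclose these times in small disjoint windows $W_n$.

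First integrate this kernel along the static line $\bm y'=0$, $t'\le t$, with the field point at $\bm y$. The result is smooth in $\bm y$. This is clear for the contribution of small $s$. The rest, separated by a smooth cutoff in $s$, is a static solution of the wave equation for $F_{\mu\nu}$. Its source comes from derivatives of the cutoff and is smooth near $\bm y=0$, so elliptic regularity applies. By fact 3, the value of this reference field at $\bm y=\bm z(t)$ is the Smith--Will field plus $O(\epsilon)$.

Next join the true worldline to the static line by the strip $(t',\lambda\bm z(t'))$, $0\le\lambda\le1$, $0\le t'\le t$. By Stokes' theorem, the difference of the two integrals is $q$ times the flux of the gauge-invariant kernel
\[
\Pi_{\mu\nu\mu'\nu'}=(dd'G)_{\mu\nu\mu'\nu'}
\]
through the strip, plus an $O(\epsilon)$ integral over the edge $t'=t$. Here $d$ and $d'$ are the exterior derivatives at the two points. The strip has coordinate area $O(\epsilon)$, so every bounded part of $\Pi$ contributes $O(\epsilon)$.

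For $t\le T_1-\delta$ the strip meets no window, provided the windows are narrow enough. This proves the last statement of the theorem. For later times we need $\Pi$ in each $W_n$, up to a smooth kernel.

\subsubsection{Green function near the caustic}

A current $\bm Je^{-i\omega t}$ produces the fields
\begin{equation}
\bm E=4\pi i\omega\,\mathbb G\bm J,\qquad \bm B=\frac{\curl\bm E}{i\omega},
\label{EJ}
\end{equation}
where $\mathbb G$ is the outgoing inverse of $\curl\curl-\omega^2$. The kernel $\Pi$ is the response to a polarization $\bm P$ and a magnetization $\bm M$, that is, to $\bm J=-i\omega\bm P+\curl\bm M$.

For $s>0$ we may subtract the advanced kernel, which replaces $\mathbb G$ by $2i\operatorname{Im}\mathbb G$ and removes all contact terms. The expansion in modes of the two parities is
\begin{equation}
\operatorname{Im}\mathbb G=\sum_{\ell\ge1,\,m'}\left(1+\frac{\curl\curl'}{\omega^2}\right)
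\frac{\bm X_{\ell m'}\otimes\bar{\bm X}'_{\ell m'}}{RR'}\operatorname{Im}g_\ell(x,x').
\label{modes}
\end{equation}
Here $\bm X_{\ell m'}=\rh\times\nabla Y_{\ell m'}/\sqrt{\ell(\ell+1)}$, and primed functions and operators refer to the source point. The radial function $g_\ell$ is the outgoing solution of
\begin{equation}
\left[-\partial_x^2+\frac{\ell(\ell+1)}{R^2}-\omega^2\right]g_\ell=\delta(x-x').
\end{equation}
We take $\omega>0$, since negative frequencies follow by complex conjugation, and set $L=\ell+\tfrac12=\omega b$.

\paragraph{Selection of the modes.}
By fact 2, every singular covector of $\Pi$ in $W_n$ has $\omega\ne0$ and $b$ close to $b_n$. In particular, $x$ and $x'$ can be treated as smooth parameters. Choose a smooth function $\beta(b)$ that equals $1$ near $b_n$ and is supported in a small compact subinterval of $(b_c,R_0)$. Multiplying the modes by $\beta$, and smoothly removing $|\omega|<1$, defines a pseudodifferential operator in the time and the angles. Its symbol equals $1$ near the singular covectors. It therefore changes $\Pi$ in $W_n$ only by a smooth kernel.

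\paragraph{Radial functions.}
On the support of $\beta$, the point $x_0$ lies in the classically allowed region. It is at a positive distance from the simple turning point $x_t$, behind which there is a barrier of finite width. The turning-point expansion \cite[Ch.~11]{Olver} holds to all orders in $1/\omega$, uniformly in $b$, and tunnelling is exponentially small. Put
\[
p=\sqrt{\omega^2-L^2/R^2},\qquad S=\left|\int_{x_t}^xp\,dx\right| .
\]
The solution that decays into the barrier is $p^{-1/2}\sin(S+\pi/4)$, and the outgoing one is $p^{-1/2}e^{i(S+\pi/4)}$. Their Wronskian has unit modulus, and $\operatorname{Im}g_\ell\sim(pp')^{-1/2}\sin(S+\pi/4)\sin(S'+\pi/4)$. Hence
\begin{equation}
2i\operatorname{Im}g_\ell\sim\frac{e^{i(S+S')}-e^{-i(S+S')}+2i\cos(S-S')}{2\sqrt{pp'}},
\label{wkb}
\end{equation}
where each exponential carries an amplitude $1+O(1/\omega)$ with a full expansion.

After multiplication by $e^{-i\omega s}$, only the first term can have a stationary phase in $\omega$ for $s\in W_n$. The second would require $s<0$, and the third $s=O(|x-x'|)$. These two terms give smooth kernels, and we drop them.

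\paragraph{Angular functions.}
Let $\bm w=\bm\vartheta-\bm\vartheta'+O(|\bm\vartheta|^2+|\bm\vartheta'|^2)$ be the geodesic displacement between the two points of the sphere, in a smooth orthonormal frame. The Mehler--Dirichlet integral can be written exactly as
\begin{equation}
P_\ell(\cos|\bm w|)=\left\langle A\,e^{iL\bm e\cdot\bm w}\right\rangle,\qquad
A^2=\frac{|\bm w|^2-(\bm e\cdot\bm w)^2}{2\cos(\bm e\cdot\bm w)-2\cos|\bm w|}.
\label{MD}
\end{equation}
The amplitude $A$ is smooth near $\bm w=0$, equals $1$ there and does not depend on $L$. This is what makes the calculation uniform across the caustic $\bm w=0$.

We insert $\sum_{m'}Y_{\ell m'}\bar Y'_{\ell m'}=(L/2\pi)P_\ell$ and \eqref{MD} into \eqref{modes}. For each $\psi$ the phase is
\[
S+S'+L\bm e\cdot\bm w=\omega\left[I(b)+\bm\nu^+\cdot\bm y-\bm\nu^-\cdot\bm y'+O(|\bm y|^2+|\bm y'|^2)\right],
\]
where $\bm\nu^\pm$ are formed with $\sin\alpha=b/R_0$. To leading order the derivatives act on this phase. The angular derivatives in $\bm X\otimes\bar{\bm X}'$ give $\bm e_\perp\otimes\bm e_\perp$. The two curls become $i\omega\bm\nu^+\times$ and $-i\omega\bm\nu^-\times$. Together they produce the dyad \eqref{D}. Since $p=\omega\cos\alpha$ at $x_0$, the scalar prefactor of $4\pi\mathbb G$ is
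\[
4\pi\cdot\frac{L}{2\pi}\cdot\frac1{R_0^2}\cdot\frac1{2p}=\frac{\tan\alpha}{R_0}.
\]

\paragraph{Sum over $\ell$.}
Poisson's formula reads $\sum_\ell H(\ell+\frac12)=\sum_j(-1)^j\int H(L)e^{2\pi ijL}dL$. At $\bm y=\bm y'=0$ the phase of the $j$th term is $\omega[I(b)+2\pi jb]$. On the support of $\beta$ it is stationary only for $j=n$, at $b=b_n$. There its value is $\omega T_n$ and its second derivative is $-\omega\Phi'(b_n)>0$. The other terms decay rapidly in $\omega$ and are summable in $j$.

Stationary phase, with $\bm y,\bm y',\psi$ as parameters and $dL=\omega\,db$, supplies the factor $e^{i\pi/4}\sqrt{2\pi\omega/|\Phi'(b_n)|}$. Thus, in $W_n$ and up to a smooth change of $\Pi$,
\begin{equation}
4\pi\mathbb G\simeq(-1)^nC_n(i\omega)^{1/2}
\left\langle\left[\mathsf D_n+O(|\bm y|+|\bm y'|)+O(\omega^{-1})\right]e^{i\omega\Theta_n}\right\rangle,
\label{kernel}
\end{equation}
with the smooth phase
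\begin{equation}
\Theta_n=T_n+\bm\nu_n^+\cdot\bm y-\bm\nu_n^-\cdot\bm y'+O(|\bm y|^2+|\bm y'|^2).
\end{equation}
The amplitude has a full expansion in $1/\omega$ with smooth coefficients.

As a check, let $r_0\to\infty$, so that $\mathsf D_n\to\bm e_\perp\otimes\bm e_\perp-\bm e\otimes\bm e$. Take $\bm y'=0$ and a transverse offset $|\bm y|=R_0\theta$. The squared modulus of \eqref{kernel}, multiplied by $R_0^4$, becomes $2\pi\omega b_n^2|\Phi'|^{-1}J_2^2(\omega b_n\theta)$. This is the known electromagnetic glory cross section \cite{Matzner}.

\subsubsection{Integration along the worldline}

We need one estimate. Let $h(u)$ have compact support and satisfy $|h^{(j)}|\le c_j\epsilon^{-j}$ for all $j\ge0$. Let $a(\omega)$ be smooth and proportional to $|\omega|^\mu$ on each half-line $\pm\omega\gg1$. Then
\begin{equation}
a(i\partial_u)h=O(\epsilon^{-\mu})\quad(\mu>0),\qquad a(i\partial_u)h=O(1)\quad(\mu<0).
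\label{est}
\end{equation}
Indeed, the part of $a$ with $|\omega|\sim2^l$ acts by convolution with a function of $L^1$ norm $O(2^{l\mu})$. After $j$ integrations by parts, its contribution is bounded by a constant times $2^{l\mu}\min\{1,(2^l\epsilon)^{-j}\}$. Summing over $l\ge0$, with $j>\mu$, gives \eqref{est}.

Let $\chi_n(s)$ be a smooth cutoff supported in $W_n$ and equal to $1$ near $T_n$. The strip, weighted by $\chi_n$, is a source of polarization and magnetization. Its current is $q\chi_n\dot{\bm z}\,\delta^3(\bm y'-\bm z)$ plus a term of size $O(\epsilon)$ proportional to $\chi_n'$. The second term is supported where the kernel \eqref{kernel} is smooth in $s$, so it contributes $O(\epsilon)$.

We insert the first term in \eqref{EJ} and \eqref{kernel}. For each $\psi$ we change the integration variable from $t'$ to
\[
\tilde u=t'+\Theta_n(\bm y,\bm z(t'))-T_n-\bm\nu_n^+\cdot\bm y,\qquad \bm y=\bm z(t).
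\]
This is allowed because $d\tilde u/dt'\ge1-v_*-O(\epsilon)>0$. The function $h=\chi_n\,d\bm z/d\tilde u$ satisfies the hypothesis of \eqref{est}. The field is a sum of Fourier multipliers applied to $h$ times smooth amplitudes, evaluated at $\tilde u=t-T_n-\bm\nu_n^+\cdot\bm y$. The leading multiplier is $(i\omega)^{3/2}$, which gives $O(\epsilon^{-3/2})$. There are three corrections.
\begin{enumerate}
\item The $1/\omega$ terms of \eqref{kernel} have $\mu\le1/2$ and give $O(\epsilon^{-1/2})$. After finitely many terms the remainder of the expansion is integrable in $\omega$ and gives $O(1)$.
\item The terms $O(|\bm y|+|\bm y'|)$ multiply $h$ by a function whose $j$th derivative is $O(\epsilon^{1-j})$. They give $O(\epsilon\cdot\epsilon^{-3/2})$.
\item The $j$th derivative of $\tilde u-u$ is $O(\epsilon^{2-j})$. Replacing $\tilde u$ by $u$ therefore changes $h^{(j)}$ by $O(\epsilon^{1-j})$, which again gives $O(\epsilon^{-1/2})$.
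\end{enumerate}

What remains is $(-1)^nqC_n\langle\mathsf D_n(i\omega)^{3/2}\chi_n\bm Z_n'\rangle$. Up to convolution with a smooth function, the multiplier $(i\omega)^{3/2}$ is $-\hd\partial_u$. Taking $\eta$ narrow enough, we may set $\chi_n=1$, and we obtain \eqref{echo}. For the magnetic field, $\curl/(i\omega)$ acts on \eqref{kernel} as $\bm\nu_n^+\times$, with corrections of the first two types. Only finitely many windows occur for $t\le t_*$. This completes the derivation.

\section{Precision of the analytic approximations}

\subsection{Tail term before the first echo}

For $t\le T_1-\delta$, contracting the Smith--Will field with the four-velocity gives
\begin{equation}
\cF^t_{\rm tail}=\frac{3k}{2r^3}\frac{u^r}{f}+O(k\epsilon),\qquad
\cF^r_{\rm tail}=\frac{3k}{2r^3}fu^t+O(k\epsilon),\qquad
\cF^\theta_{\rm tail},\ \cF^\phi_{\rm tail}=O(k\epsilon).
\label{early}
\end{equation}
This extends the static result to confined motion at any speed and removes the defect \eqref{defect}. The Gal'tsov terms in \eqref{SWG} are of order $k$ when evaluated with the instantaneous $\Omega_\phi$. They were derived for orbits around the hole, and by \eqref{early} they are absent from the true force in the present regime.

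\subsection{Radial motion}

Let $\bm z=z(t)\rh$. Then $u=t'+\sigma z\cos\alpha_n$ does not depend on $\psi$, and $\langle\mathsf D_n\rh\rangle=\sin^2\alpha_n\,\rh$. The tail field is radial, with
\begin{equation}
E_r=\frac{qf_0}{r_0^3}+q\sum_{n\ge1}(-1)^{n+1}C_n\sin^2\alpha_n\,
\big(\hd Z_n''\big)\big(t-T_n-\sigma z(t)\cos\alpha_n\big)+O(\epsilon^{-1/2}),
\label{radial}
\end{equation}
where $Z_n''=\ddot z/(1+\sigma\dot z\cos\alpha_n)^3$.

Now take $z=\epsilon\zeta(t/\epsilon)$, where $\zeta\not\equiv0$ is smooth, supported in $(0,1)$, and obeys $|\zeta'|<1$. The charge makes one short excursion and is at rest for $t\ge\epsilon$. We have $Z_1(u)=\epsilon\tilde\zeta(u/\epsilon)$ for a fixed nonzero function $\tilde\zeta$ of compact support. At the time $t=T_1+\epsilon u_1$, with $u_1$ fixed,
\begin{equation}
E_r=q\,C_1\sin^2\alpha_1\;\epsilon^{-3/2}\,\big(\hd\tilde\zeta''\big)(u_1)+O(\epsilon^{-1/2}),
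\end{equation}
where $\hd$ is now taken with $\eta=1$. The function $\hd\tilde\zeta''$ is not identically zero, because its Fourier transform is $(i\omega)^{5/2}$ times that of $\tilde\zeta$. Choosing $u_1$ where it does not vanish, we reach three conclusions.
\begin{enumerate}
\item The exponent $3/2$ in the theorem is attained.
\item Consider any approximation that uses only the preceding stretch of the worldline, of fixed duration less than $T_1$. It cannot distinguish this charge from one that never moved. On one of the two worldlines its error is at least a positive constant times $k\epsilon^{-3/2}$. This applies to every time-local formula.
\item The approximation \eqref{SWG} gives the static force here, and its diagnostic \eqref{defect} is exactly zero. Its error nevertheless diverges as $\epsilon\to0$. The orthogonality test therefore places no upper bound on the error.
\end{enumerate}

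\subsection{Weakly magnetized Schwarzschild black hole}

We now consider the asymptotically uniform test field $A_\phi=\frac12B_0r^2\sin^2\theta$, and put $\cB=qB_0/2m$. Reflection in $\phi$ reverses the sign of $\cB$, so we take $\cB>0$. We set $\epsilon=1/\cB$.

\subsubsection{Equatorial orbits}

The Lorentz-force orbits conserve $\mathcal E=fu^t$ and $\mathcal L=r^2(u^\phi+\cB)$. Define $r_0^2=\mathcal L/\cB$ and $\gamma=(1-v^2)^{-1/2}=\mathcal E/\sqrt{f_0}$, and keep $r_0$ and $v$ fixed as $\cB\to\infty$. Then
\[
(u^r)^2=\mathcal E^2-V,\qquad V=f\left[1+\cB^2(r_0^2/r-r)^2\right].
\]
The displacement $\Delta=r-r_0$ is $O(\epsilon)$, and
\[
V=f_0+f_0'\Delta+4\cB^2\left[f_0\Delta^2+(f_0'-f_0/r_0)\Delta^3\right]+O(\epsilon^2).
\]
The radial motion is thus a nearly harmonic oscillation. Its frequency in the time $t$ is $\Omega=2\cB f_0/\gamma+O(\epsilon)$, and to leading order $\overline{\Delta^2}=\gamma^2v^2/8\cB^2$, where the bar denotes the proper-time average. The condition $\overline{V'}=0$ gives
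\[
\overline\Delta\simeq-\frac{f_0'+\frac32\gamma^2v^2(f_0'-f_0/r_0)}{8\cB^2f_0}.
\]
Averaging $u^\phi\simeq-2\cB\Delta/r_0+3\cB\Delta^2/r_0^2$, we find $\overline{u^\phi}\simeq(1+\frac32\gamma^2v^2)/(2\cB f_0r_0^3)$. With the drift speed $v_d=R_0\overline{u^\phi}/\overline{u^t}$, the orbit is
\begin{equation}
\bm z=v_dt\,\ph+\bm c(t)+O(\epsilon^2),\qquad
\bm c=\frac v\Omega\left(\rh\cos\Omega t-\ph\sin\Omega t\right),\qquad
\Omega v_d=\frac{1+v^2/2}{r_0^2}+O(\epsilon).
\label{orbit}
\end{equation}
We let the charge start from rest and reach this orbit in a time $O(\epsilon)$, consistently with \eqref{class}. Since $v_d=O(\epsilon)$, the theorem then applies on any fixed time interval.

\subsubsection{Tail contribution to the radiated power}

We consider times at a fixed distance from all the $T_n$. The launch transient then drops out of \eqref{echo}, and only the terms with $T_n<t$ remain. Define the harmonics
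\begin{equation}
\bm V_j(\bm\nu)=\frac\Omega{2\pi}\oint\dot{\bm c}\,e^{ij\Omega(t-\bm\nu\cdot\bm c)}dt
=v(-i)^je^{ij\xi}\left[\frac{J_j(jv\varrho)}{v\varrho}\,\bm a+iJ_j'(jv\varrho)\,\partial_\xi\bm a\right].
\end{equation}
Here $\varrho\bm a$ is the projection of $\bm\nu$ on the orbital plane, and $\bm a=\rh\cos\xi-\ph\sin\xi$.

Put $\Lambda=1-v_d\sin\alpha_n\cos\psi$. From \eqref{orbit},
\[
\bm Z_n'(u)=\sum_{j\neq0}\bm V_j(\bm\nu_n^-)\,e^{-ij\Omega u/\Lambda}+O(\epsilon).
\]
The argument in \eqref{echo} satisfies $u/\Lambda=t-\bm\nu_n^+\cdot\bm c(t)-T_n/\Lambda+O(\epsilon^2)$. The drift is slow, but it accumulates a finite phase:
\[
\frac{\Omega T_n}{\Lambda}=\Omega T_n+\kappa_n\cos\psi+O(\epsilon),\qquad
\kappa_n=\frac{1+v^2/2}{r_0^2}\,T_n\sin\alpha_n .
\]
The errors in these expansions are of the kind estimated in Sec.~2.5.3 and contribute $O(\epsilon^{-1/2})$ to the field.

Let $P_{\rm tail}$ be the average of $-q\bm E\cdot\dot{\bm z}$ over one gyration. The average of $\dot{\bm c}\,e^{-ij\Omega(t-\bm\nu_n^+\cdot\bm c)}$ is the complex conjugate $\bm V_j^*(\bm\nu_n^+)$. We combine the terms $\pm j$ and divide by the Larmor power $P_{\rm L}=\frac23q^2\gamma^4v^2\Omega^2$. For any fixed $0<v<1$, this gives
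\begin{equation}
\frac{P_{\rm tail}}{P_{\rm L}}=\frac{3}{\gamma^4v^2\sqrt\Omega}\sum_{T_n<t}(-1)^nC_n\sum_{j\ge1}j^{3/2}
\operatorname{Im}\left[e^{i(j\Omega T_n+\pi/4)}N_{nj}\right]+O(\Omega^{-3/2}),
\label{power}
\end{equation}
where
\begin{equation}
N_{nj}=\left\langle e^{ij\kappa_n\cos\psi}\,\bm V_j^*(\bm\nu_n^+)\cdot\mathsf D_n\bm V_j(\bm\nu_n^-)\right\rangle .
\end{equation}
The sum over $j$ converges exponentially.

For small $v$ only $j=1$ matters, and $\bm V_1=-\frac i2v(\rh-i\ph)+O(v^2)$. By \eqref{D},
\[
(\rh+i\ph)\cdot\mathsf D_n(\rh-i\ph)=\sin^2\psi+(\sin\alpha_n-i\sigma\cos\alpha_n\cos\psi)^2 .
\]
The average over $\psi$ then yields, to leading order in $v$ and $1/\Omega$,
\begin{equation}
\frac{P_{\rm tail}}{P_{\rm L}}\simeq\frac{3}{2\sqrt\Omega}\sum_{T_n<t}(-1)^nC_nN_n\sin\left(\Omega T_n+\frac\pi4\right),
\label{dipole}
\end{equation}
with
\begin{equation}
N_n=\tfrac34\sin^2\alpha_n\,J_0(\kappa_n)+\sigma\sin\alpha_n\cos\alpha_n\,J_1(\kappa_n)+\tfrac14(1+\cos^2\alpha_n)J_2(\kappa_n).
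\end{equation}
Depending on the phase $\Omega T_n$, an echo increases or reduces the energy loss.

\subsubsection{Magnitude of the effect}

For $r_0>3$ the coefficients can be estimated from the strong-deflection limit \cite{BS},
\[
\Phi(b)\simeq\ln\frac{216X^2}{b/b_c-1},\qquad X=\frac{\sqrt3-\sqrt{1+6/r_0}}{\sqrt3+\sqrt{1+6/r_0}} .
\]
It gives $b_n-b_c\simeq216\,b_cX^2e^{-2\pi n}$, so $C_n$ falls by a factor of about $e^{\pi}$ with each winding. At $r_0=7$, the radius used in \cite{J1}, we find $T_1\approx40$, $\sin\alpha_1\approx0.63$, $C_1\approx0.04$ and $N_1\approx0.4$. Three conclusions follow.
\begin{enumerate}
\item The first echo modulates the cyclotron power with a relative amplitude of about $0.03/\sqrt\Omega$.
\item The corresponding mean force along the velocity is $P_{\rm tail}/(f_0v)$. Its amplitude is about $14\,v\,\cB^{3/2}$ times the Smith--Will force. For $\cB=10^3$ and $v=0.1$ this factor is about $4\times10^4$, whereas \eqref{SWG} stays bounded as $\cB$ grows.
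\item The two Landau--Lifshitz terms scale as $k\cB^2$ and $k\cB$. The tail force scales as $k\cB^{3/2}$ and lies between them (Table~\ref{tab}). It becomes small relative to the Larmor term, in line with \cite{SCN}, but only as $\cB^{-1/2}$.
\end{enumerate}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c||c|}
\hline
$\cB$ & $F_{\rm RR2}\sim k\cB^2$ & $F_{\rm tail}\sim k\cB^{3/2}$ & $F_{\rm RR1}\sim k\cB$ & $F_{\rm tail}\sim k$ in \cite{J1}\\
\hline\hline
$10^3$ & $10^{-13}$ & $10^{-14.5}$ & $10^{-16}$ & $10^{-19}$\\
$10^7$ & $10^{-5}$ & $10^{-8.5}$ & $10^{-12}$ & $10^{-19}$\\
\hline
\end{tabular}
\caption{Scaling of the self-force terms after the first echo, with numerical prefactors omitted. The values of $\cB$ and $k=10^{-19}$ are those assigned in \cite{J1} to an electron near a $10M_\odot$ black hole in fields of $1$\,G and $10^4$\,G.}
\label{tab}
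\end{table}

Equations \eqref{power} and \eqref{dipole} are evaluated on the Lorentz-force orbit and are first order in $k$. They neglect the phase accumulated through radiative damping during one echo time, which is of order $k\cB^3T_n^2v^2$. This phase is negligible for the first row of Table~\ref{tab} but not for the second. In the latter case \eqref{echo} should be evaluated on the damped worldline, since it holds for any motion obeying \eqref{class}.

\section{Conclusions}

We have obtained the tail force on a charge in confined motion near a Schwarzschild black hole, with no expansion in the speed or in $M/r$. Until the first light ray returns, the force is the orthogonal completion \eqref{early} of the Smith--Will force. Afterwards it is given by the echo sum \eqref{main}, which is of order $\epsilon^{-3/2}$ with a remainder smaller by one power of $\epsilon$.

The formula shows that the Smith--Will--Gal'tsov approximation, like any other time-local one, has an unbounded error for such motion, and that the orthogonality condition need not detect it. For equatorial gyration the tail force grows as $|\cB|^{3/2}$. At large $|\cB|$ it is therefore the leading correction to the Larmor drag, and it should be included whenever the field-gradient term of the Landau--Lifshitz equation is retained.

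The result is asymptotic in $\epsilon$ at fixed $t_*$, $v_*<1$ and $r_0\ne3$. We have not evaluated the constants in the remainder. They depend on these parameters, and we expect the $n$th echo to reach its asymptotic form only when $\Omega(b_n-b_c)\gg1$. The derivation also assumes propagation in vacuum and spherical symmetry. Black-hole spin breaks up the cone of returning rays, so the Kerr case requires a separate calculation.

\end{document}
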